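# Projections in well-separated directions by one pigeonhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orponen used polynomial partitioning to bound the number of well-separated directions in which a planar set of positive length has a small projection. We give a one-page elementary proof. Split the directions into two consecutive halves, average the rank of a point's projection over each half, and pigeonhole the two averages. This slightly improves the logarithmic factor. We also show that the exponents are sharp for all separations, which Orponen left open, and give a short proof of his companion theorem on Ahlfors–David regular sets.

## 1. Introduction

For $e\in S^1$ write $\pi_e(x)=e\cdot x$. Let $N(A,\rho)$ be the least number of closed balls of radius $\rho$ that cover $A$, and let $\mathcal H^1_\infty$ be one-dimensional Hausdorff content. The symbols $\lesssim$ and $\gtrsim$ hide only absolute constants.

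Fix $\tfrac12\le s<1$ and $0<\delta\le r\le1$. For a compact set $K\subset\mathbb R^2$ put
$$
E_s=\{e\in S^1: N(\pi_e(K),\delta)\le\delta^{-s}\}.
$$
Also put
$$
X=\min\Big\{\delta^{-s}\Big(\frac{\delta}{r}\Big)^{1/2},\ \frac1r\Big\},\qquad L=1+\log\frac1r .
$$

### Previous results

Suppose that $K\subset B(0,1)$ and $\mathcal H^1_\infty(K)\gtrsim1$. For small $\delta$, Kaufman's argument [K] gives $N(E_s,\delta)\lesssim\log(1/\delta)\,\delta^{-s}$. The main theorem of Orponen [O1] is
$$
N(E_s,r)\lesssim \log(1/\delta)\,X ,
$$
together with the sharpness of the exponents for $\delta\le r\le\delta^s$. Orponen remarks that sharpness is plausible for all $r\le1$, but his examples do not cover that range.

His proof applies the Guth–Katz polynomial partitioning theorem [GK] and then splits into two cases. If most of the set lies in the cells, he counts incidences cell by cell, using Bézout's theorem. If most of it lies near the zero set, he removes small components with Harnack's curve theorem, intersects the zero set with a random line, and uses Bézout's theorem again.

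I know of no simpler proof in the literature. The later incidence bounds for tubes in [GSW, FGR] assume strong spacing conditions on the tubes or the points. The sharp exceptional set estimate of Ren and Wang [RW] lies much deeper, and its discretised form loses a factor $\delta^{-\varepsilon}$.

### What is new

**Theorem 1.** *Let $\frac12\le s<1$ and $0<\delta\le r\le1$.*

*(a) If $K\subset\mathbb R^2$ is compact and $\mathcal H^1_\infty(K)\ge\kappa$, where $0<\kappa\le1$, then*
$$
N(E_s,r)\lesssim\kappa^{-1}LX .
$$
*Moreover, $N(E_s,r)\lesssim\delta^{-s}(\sqrt\lambda+\lambda)$, where $\lambda=L\delta/(\kappa r)$.*

*(b) There is a compact set $K\subset B(0,1)$ with $\mathcal H^1_\infty(K)=1$ and $N(E_s,r)\gtrsim X$.*

Since $L\lesssim\log(1/\delta)$ for $\delta\le\frac12$, this contains Orponen's theorem in full.

The main contribution is the proof of (a), in Sections 2 and 3. It uses no polynomials, topology or incidence theorem, and it has no analogue of the two cases above. They are replaced by one pigeonhole and the fact that $e\mapsto e\cdot v$ changes sign at most once along a quarter circle.

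The statement is also stronger in two ways. When $\lambda\le 1$, the logarithm is replaced by its square root. The exponents are shown to be sharp on the whole range $\delta\le r\le1$ (Section 4). I do not know whether any logarithmic loss is necessary.

Section 5 reproves the second theorem of [O1]. It is not needed for Theorem 1.

The only result quoted without proof is the following textbook fact, whose discrete form is also the starting point of [O1].

**Frostman's lemma** [M, Theorem 8.8]. *Every compact $K\subset\mathbb R^2$ carries a finite Borel measure $\mu$ with $\mu(K)\gtrsim\mathcal H^1_\infty(K)$ and $\mu(B(x,\rho))\le\rho$ for all $x\in\mathbb R^2$ and $\rho>0$.*

### Sources of the ideas

Lemma 2 below is Kaufman's standard count. The plan of applying it to a piece of $K$ of mass about $\delta/r$ is Orponen's. The averaged difference of ranks in (4) is a version of the crossing distance of a line arrangement, used by Chazelle and Welzl [CW, W]. Steps 2 and 3 of our proof are a direct substitute for their packing argument.

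## 2. Kaufman's count

**Lemma 2.** *Let $0<r\le1$ and $\delta>0$, and let $E\subset S^1$ be $r$-separated. Let $x\in\mathbb R^2$, and let $\nu$ be a finite Borel measure with $\nu(B(x,\rho))\le\rho$ for all $\rho\ge\delta$. Then, with $L=1+\log(1/r)$,*
$$
\sum_{e\in E}\nu\{y:|\pi_e(x-y)|\le2\delta\}\lesssim\nu(\mathbb R^2)+\frac{L\delta}{r}.
$$

*Proof.* The left side is $\int n\,d\nu$, where $n(y)$ counts the $e\in E$ with $|e\cdot(x-y)|\le2\delta$. These directions lie in two arcs of length $\lesssim\delta/\max\{|x-y|,\delta\}$. Hence
$$
n(y)\lesssim1+\frac{\delta}{r\max\{|x-y|,\delta\}}
\lesssim1+\frac\delta r\sum_\rho\frac{\mathbf 1_{B(x,\rho)}(y)}{\rho},
$$
where $\rho$ runs over the $O(L)$ radii $\delta,2\delta,4\delta,\dots$ not exceeding $2\delta/r$. Integrate with respect to $\nu$. ∎

## 3. Proof of Theorem 1(a)

Write $M=\delta^{-s}$ and recall that $\lambda=L\delta/(\kappa r)$. We show that
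$$
N(E_s,r)\lesssim T+\frac{\lambda M^2}{T}\qquad\text{for every }T\in[1,M]. \tag{1}
$$

This implies (a). The choice $T=M(\delta/r)^{1/2}$ lies in $[1,M]$ because $s\ge\frac12$ and $\delta\le r\le1$. It gives $N(E_s,r)\lesssim\kappa^{-1}LT$, and the bound $N(E_s,r)\lesssim1/r$ is trivial. The choice $T=M\min\{1,\sqrt\lambda\}$ is admissible because $\lambda\ge\delta/r$, and gives the second assertion.

To prove (1), we may assume $N(E_s,r)\ge8$. A maximal $r$-separated subset of $E_s$ has at least $N(E_s,r)$ elements, and at least a quarter of them lie on one quarter circle. Discarding at most one of these, we obtain an $r$-separated set $E\subset E_s$ of $2k$ directions on a quarter circle, with $N(E_s,r)\le12k$. Let $H_1$ be the first $k$ directions along the arc and $H_2$ the last $k$. Let $\mu$ be the measure on $K$ from Frostman's lemma.

**Step 1: ranks.** For $e\in E$, cover $\pi_e(K)$ by at most $M$ disjoint intervals of length at most $2\delta$, numbered $1,2,\dots$ from left to right. For $x\in K$, let $f_e(x)$ be the number of the interval containing $\pi_e(x)$. Then $1\le f_e\le M$, and
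$$
\pi_e(x)\le\pi_e(y)\ \Longrightarrow\ f_e(x)\le f_e(y), \tag{2}
$$
$$
f_e(x)=f_e(y)\ \Longrightarrow\ |\pi_e(x-y)|\le2\delta. \tag{3}
$$

**Step 2: pigeonhole.** Define a Borel map $F=(F_1,F_2):K\to[0,M]^2$ by
$$
F_i=\frac1k\sum_{e\in H_i}f_e .
$$
Cover $[0,M]^2$ by $\lceil M/T\rceil^2\le4M^2/T^2$ squares of side $T$. The preimage $Q\subset K$ of one of them has mass
$$
m:=\mu(Q)\gtrsim\kappa\,T^2/M^2 .
$$

**Step 3: on one half there is no cancellation.** Let $x,y\in Q$. The function $e\mapsto e\cdot(x-y)$ changes sign at most once along the quarter circle. So for some $i\in\{1,2\}$, depending on $x$ and $y$, it is nonnegative on all of $H_i$ or nonpositive on all of $H_i$. By (2), the same holds for $e\mapsto f_e(x)-f_e(y)$. Therefore
$$
\frac1k\sum_{e\in H_i}|f_e(x)-f_e(y)|=|F_i(x)-F_i(y)|\le T. \tag{4}
$$
By Markov's inequality,
$$
\#\{e\in E:|f_e(x)-f_e(y)|\le2T\}\ge k/2\qquad\text{for all }x,y\in Q. \tag{5}
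$$

**Step 4: count pairs.** Let $a_{e,j}=\mu\{x\in Q:f_e(x)=j\}$. Integrate (5) over $Q\times Q$ with respect to $\mu\times\mu$. Each integer $j$ has at most $4T+1\le5T$ integers within distance $2T$, so the inequality $ab\le(a^2+b^2)/2$ gives
$$
\frac k2\,m^2\le\sum_{e\in E}\ \sum_{|j-l|\le2T}a_{e,j}\,a_{e,l}\le5T\sum_{e\in E}\sum_j a_{e,j}^2 .
$$
By (3) and Lemma 2, applied to $\nu=\mu|_Q$,
$$
\sum_{e\in E}\sum_j a_{e,j}^2=\int_Q\sum_{e\in E}\mu\{y\in Q:f_e(y)=f_e(x)\}\,d\mu(x)\lesssim m\Big(m+\frac{L\delta}r\Big).
$$
Combine the last two displays, divide by $m^2$, and use Step 2:
$$
k\lesssim T+\frac{TL\delta}{rm}\lesssim T+\frac{\lambda M^2}{T}.
$$
This proves (1). ∎

## 4. Proof of Theorem 1(b)

As in [O1], the example is a flattened lattice of short segments, modelled on the classical grid example for the Szemerédi–Trotter theorem. We start from a square lattice and shear it. The shear makes the Hausdorff content evident.

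If $X<16$, take a horizontal unit segment in $B(0,1)$. Then $(0,1)\in E_s$, so $N(E_s,r)\ge1\gtrsim X$.

Now let $X\ge16$, and put
$$
w=rX\le1,\qquad R=\lfloor\sqrt X/4\rfloor\ge\sqrt X/8 .
$$
Since $w/\delta\ge16$, there is an integer $q\ge2$ with $2w/\delta\le q^2\le4w/\delta$. These choices give
$$
\frac{2w}{q^2}\le\delta,\qquad 2Rq\le X\sqrt{r/\delta}\le\delta^{-s},\qquad \frac w{R^2}\ge16r. \tag{6}
$$
Define
$$
K=\Big\{\Big(\frac iq+\frac j{q^2}+t,\ \frac{wj}q\Big):\ i,j\in\{0,\dots,q-1\},\ 0\le t\le q^{-2}\Big\}\subset[0,1]^2 .
$$
This is a union of horizontal segments of total length $1$, and its projection to the first axis is $[0,1]$. Hence $\mathcal H^1_\infty(K)=1$. A translate of $K$ lies in $B(0,1)$ and has the same set $E_s$.

For a fraction $a=u/v$ with integers $1\le u\le v\le R$, let
$$
\xi_a=(wa,\ 1-a/q),\qquad e_a=\xi_a/|\xi_a| .
$$

*Each $e_a$ lies in $E_s$.* At the left endpoints of the segments,
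$$
\xi_a\cdot\Big(\frac iq+\frac j{q^2},\ \frac{wj}q\Big)=\frac{w}{qv}\,(ui+vj).
$$
The integer $ui+vj$ takes at most $2Rq$ values. Since $|\xi_a|\ge\frac12$, the map $\pi_{e_a}$ sends every segment to an interval of the same length, which is at most $2w/q^2$. By (6), $\pi_{e_a}(K)$ is a union of at most $\delta^{-s}$ intervals of length at most $\delta$.

*The directions are separated.* The angle between $e_a$ and the vertical is $\arctan\frac{wa}{1-a/q}$. For $a\in[0,1]$, the argument of $\arctan$ lies in $[0,2]$ and has derivative at least $w$. So the angle has derivative at least $w/5$. Distinct fractions differ by at least $R^{-2}$. By (6), the corresponding angles differ by at least $3r$.

*There are many directions.* At most $\sum_{n\ge2}(R/n)^2<\frac23R^2$ pairs in $\{1,\dots,R\}^2$ have a common factor greater than $1$. At least half of the other pairs satisfy $u\le v$. So there are at least $R^2/6$ distinct fractions.

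It follows that $N(E_s,r)\gtrsim R^2\gtrsim X$. ∎

## 5. Ahlfors–David regular sets

Call a Borel measure $\mu$ on $\mathbb R^2$ *$A$-regular* if its support is compact with diameter $d>0$ and
$$
\rho/A\le\mu(B(x,\rho))\le A\rho\qquad(x\in\operatorname{spt}\mu,\ 0<\rho\le d).
$$
The upper bound then holds for $\rho>d$ as well. Let $S_p\subset S^1$ be the set of $p$-th roots of unity. It is $1/p$-separated.

The second theorem of [O1] reads as follows. Given $\frac12\le s<1$ and $A$, there are $p\in\mathbb N$ and $\delta_0>0$ such that
$$
\frac1p\sum_{e\in S_p}N(\pi_e(K),\delta)\ge\delta^{-s}\qquad(0<\delta\le\delta_0) \tag{7}
$$
whenever $K\subset B(0,1)$, $\mathcal H^1(K)\sim1$ and $\mathcal H^1|_K$ is $A$-regular. In particular, $\pi_e(K)$ has upper box dimension at least $s$ for some $e\in S_p$. See [O2] for later and much deeper results on regular sets.

Orponen combines a multiscale entropy inequality of Hochman [H] with an entropy version of Marstrand's theorem, proved with the Fourier transform. We keep the scale-by-scale strategy, which also underlies [HS], but need only Lemma 2 and the concavity of the logarithm.

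**Theorem 3.** *There is an absolute constant $C_0$ with the following property. Let $\mu$ be $A$-regular, with support $K$ of diameter $d$. Let $0<\sigma<1$, and let $p\ge3$ be an integer with $p^{1-\sigma}\ge C_0A^4\log p$. Then*
$$
\Big(\prod_{e\in S_p}N(\pi_e(K),\delta)\Big)^{1/p}\ge\frac12\Big(\frac d{p\delta}\Big)^{\sigma}\qquad(0<\delta\le d).
$$

To deduce (7), take $\mu=\mathcal H^1|_K$ and $\sigma=(1+s)/2$. The support of $\mu$ lies in $\overline K$, and taking closures does not change the covering numbers. Also $d\ge\mu(\mathbb R^2)/A\gtrsim1/A$. So (7) follows from the inequality of arithmetic and geometric means. For fixed $s$, the required $p$ is polynomial in $A$, whereas the argument in [O1], as written, takes $p$ exponential in $A^2$.

*Proof.* Let $K_\delta$ be the closed $\delta$-neighbourhood of $K$, and let $\mathbb E$ denote the average over $e\in S_p$. For $x\in K$ and $\rho\ge\delta$, let $\ell_e(x,\rho)$ be the Lebesgue measure of $\pi_e(K_\delta\cap B(x,\rho))$. Put
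$$
g(\rho)=\inf_{x\in K}\mathbb E\log\ell_e(x,\rho),
$$
so that $g(\delta)=\log(2\delta)$. We claim that
$$
g(ph)\ge g(h)+\sigma\log p\qquad(\delta\le h\le d/p). \tag{8}
$$

This suffices. Let $J\ge0$ be the largest integer with $p^J\delta\le d$. Iterating (8) gives $g(p^J\delta)\ge\log(2\delta p^{J\sigma})$. The theorem follows because $\ell_e(x,\rho)\le4\delta N(\pi_e(K),\delta)$ and $p^J>d/(p\delta)$.

To prove (8), fix $x\in K$ and let $Y$ be a maximal $h$-separated subset of $K\cap B(x,ph/2)$. The balls $B(y,h)$, $y\in Y$, cover this set and lie in $B(x,ph)$. The balls $B(y,h/3)$ are disjoint. Comparing $\mu$-measures gives
$$
\frac p{2A^2}\le|Y|\le2A^2p,\qquad |Y\cap B(y,\rho)|\le\frac{4A^2\rho}h\quad(y\in Y,\ \rho\ge h).
$$

For $y\in Y$ let
$$
n_e(y)=\#\{y'\in Y:|\pi_e(y-y')|\le2h\}\ge1.
$$
Apply Lemma 2 at the point $y$, with $h$ in place of $\delta$, with $r=1/p$, and with $\nu$ equal to $h/(4A^2)$ times counting measure on $Y$. For an absolute constant $C_1$, this gives
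$$
\mathbb E\,n_e(y)\le C_1A^2\log p .
$$

If a real number lies in exactly $j$ of the sets $\pi_e(K_\delta\cap B(y,h))$, then $n_e(y)\ge j$ for each of those $j$ points $y$. So the indicator functions of these sets, weighted by $1/n_e(y)$, have sum at most $1$. Integrating,
$$
\ell_e(x,ph)\ge\sum_{y\in Y}\frac{\ell_e(y,h)}{n_e(y)} .
$$
Now use the concavity of the logarithm, first for the average over $y$ and then for the average over $e$:
$$
\begin{aligned}
\mathbb E\log\ell_e(x,ph)
&\ge\log|Y|+\frac1{|Y|}\sum_{y\in Y}\big(\mathbb E\log\ell_e(y,h)-\log\mathbb E\,n_e(y)\big)\\
&\ge g(h)+\log\frac{p}{2C_1A^4\log p}.
\end{aligned}
$$
With $C_0=2C_1$, the last term is at least $\sigma\log p$. Taking the infimum over $x$ proves (8). ∎
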